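\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[superscript]{cite}
\newcommand{\n}{\vec n}
\newcommand{\e}{\vec e}
\newcommand{\dg}{^\circ}
\newcommand{\re}{\,{\rm Re}}

\title{Deriving the three-dimensional structure of liquids\\ at large distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seen from a frame attached to three neighboring particles, a dense liquid appears as a sequence of icosahedral and dodecahedral shells, and silica as a sequence of interlocked tetrahedra. These patterns have been measured over about ten shells, but they have been explained only by qualitative packing arguments. Here we derive their form at arbitrarily large distances. Under the usual assumptions of liquid state theory we obtain a phase rule: for weak damping, even angular harmonics follow the radial distribution function $g(r)$, while odd ones are displaced by a quarter period. This explains why the order in silica is strongest where $g(r)=1$, and why cubes and octahedra emerge in tetrahedral networks. For a solvable system with a prescribed liquid-like $g(r)$, we prove that every distant shell at a minimum of $g(r)$ has exactly twelve density maxima, within $5.2\dg$ of the vertices of a regular icosahedron. Finally we prove that, at fixed bond length, icosahedral symmetry cannot become exact in any liquid. Polyhedral shells can thus arise from the interference of density waves emitted by the particles that define the frame.
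\end{abstract}

\newpage

The structure of a liquid is usually described by $g(r)$ or by the static structure factor, both of which are averages over all directions~\cite{hansen}. Angular information can be retained if local clusters are aligned before averaging~\cite{fang}. Zhang and Kob did this with a frame made of only three particles and found anisotropy out to the ninth neighbor shell~\cite{zk}. In a binary Lennard-Jones mixture (BLJM), icosahedral shells at the minima of $g(r)$ alternate with dodecahedral shells at the maxima, and the harmonic $l=6$ dominates. In silica the shells are tetrahedral and $l=3$ dominates. There the anisotropy is largest where $g(r)=1$, an observation that the authors left unexplained.

The method has since been applied to granular packings, colloids, silicates, and deeply supercooled liquids~\cite{yuan,singh,silicate,mishra}. Most recently, cubic and octahedral shells were found at large distances in amorphous silicon, although its local order is tetrahedral, and they were reported to occur in silica glass in the opposite sequence~\cite{asi}. These findings have been attributed to efficient packing, with each shell filling the hollows of the previous one. To our knowledge no theory predicts which polyhedron appears, where it lies relative to $g(r)$, or how accurate its symmetry is.

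The closest theoretical work concerns pair correlations. Their decay is governed by a complex pole that is common to all species~\cite{evans} and to all angular harmonics of a molecular fluid~\cite{savenko}. In dressed molecule theory, a non-spherical particle acts on distant ones through an effective source with a direction-dependent strength~\cite{ramirez,kjellander}. In the present work we borrow these ideas to obtain the far field of a frame. From there we derive three new results: a phase rule, the twelve vertices of the icosahedral shells, and an exact limit on their symmetry.

We use the frame of Ref.~\citen{zk}, in which particle \#1 is at the origin, \#2 is on the positive $z$-axis, and \#3 is in the half plane $y=0$, $x>0$. Let $\rho_\alpha[1+u_\alpha(\vec r)]$ be the mean density of species $\alpha$ at $\vec r=r\n$, where $\rho_\alpha$ is the bulk density. With $h_{\alpha\beta}=g_{\alpha\beta}-1$, the direct correlation functions $c_{\alpha\beta}$, and $*$ for a convolution, we define the source of the frame by
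\begin{equation}
s_\alpha=u_\alpha-\sum_\beta\rho_\beta\,c_{\alpha\beta}*u_\beta .
\label{source}
\end{equation}
Our first result rests on two assumptions. (A) The pair correlations are dominated by one pair of simple poles~\cite{evans},
\begin{equation}
r\,h_{\alpha\beta}(r)=\re[A_\alpha A_\beta e^{ikr}]+O(e^{-\kappa' r}),\qquad k=q+i\kappa,\qquad \kappa'>\kappa>0 ,
\label{pole}
\end{equation}
so that they have period $\lambda=2\pi/q$ and decay length $\xi=1/\kappa$. (B) The functions $c_{\alpha\beta}$ and $s_\alpha$ are $O(e^{-\kappa' r})$. These are the standard hypotheses for short-ranged forces (see Methods), and we do not prove them for dense liquids.

Denote the species of the central particle by 0. From (A) and (B) we obtain
\begin{equation}
u_\alpha(r\n)=\frac1r\re\big[A_\alpha A_0F(\n)e^{ikr}\big]+O(e^{-\kappa r}/r^2),\qquad
F=\sum_{lm}(-i)^lB_{lm}Y_{lm},
\label{far}
\end{equation}
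where the $Y_{lm}$ are real spherical harmonics and, with $j_l$ the spherical Bessel functions,
\begin{equation}
B_{lm}=4\pi\sum_\beta\rho_\beta\frac{A_\beta}{A_0}\int d^3r\;s_\beta(\vec r)\,j_l(kr)\,Y_{lm}(\n).
\label{B}
\end{equation}
All distant shells are thus described by one complex function on the sphere. Increasing $r$ by $\lambda/2$ reverses the sign of the leading term, so spots and holes are exchanged. The alternation of complementary shells therefore continues to all distances, whatever the local packing. The decay length is $\xi$ in every direction in which $F\neq0$, and for every harmonic with $B_{lm}\neq0$.

The phases of the harmonics are not all equal. Relative to $h_{\alpha0}(r)$, the component $(l,m)$ is shifted by
\begin{equation}
\Delta_{lm}(r)=-\frac{l\pi}{2}+\arg B_{lm}+\re\frac{l(l+1)}{2kr}+O(r^{-2}).
\label{phase}
\end{equation}
Since the source is real, $B_{lm}$ is the continuation to $k$ of a function $B_{lm}(q)$ that is real for real wave numbers. Hence, modulo $\pi$,
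\begin{equation}
\arg B_{lm}=\kappa\,B_{lm}'(q)/B_{lm}(q)+O(\kappa^3).
\label{arg}
\end{equation}
This is small if the damping is weak, and also if $B_{lm}(q)$ is near a maximum. We thus have the following rule. {\it At large distances, and up to the correction (\ref{arg}), even harmonics are in phase or in anti-phase with $g(r)$, and odd harmonics are largest where $g(r)=1$.} Writing $F=E+O$ for the parts that are even and odd under $\n\to-\n$, the weak damping limit reads
\begin{equation}
h\propto\frac{e^{-\kappa r}}{r}\cos(qr+\delta),\qquad
u\propto\frac{e^{-\kappa r}}{r}\big[E(\n)\cos(qr+\delta)+iO(\n)\sin(qr+\delta)\big],
\label{four}
\end{equation}
with $E$ and $iO$ real. Each period therefore contains four kinds of shell: $E$, $iO$, $-E$, and $-iO$.

This rule accounts for the behavior of silica. The twelve ordered pairs of oxygen atoms in a regular SiO$_4$ unit are mapped onto each other by the twelve rotations of the tetrahedron. Averaging over the frames thus makes $u$ tetrahedral, regardless of how the surrounding atoms are arranged. The lowest anisotropic harmonic with this symmetry is proportional to $xyz$ in the axes of the tetrahedron and has $l=3$. Since it is odd, it peaks where $g(r)=1$, with inverted tetrahedra on the rising and falling flanks of $g(r)$. This is what Ref.~\citen{zk} found. Moreover, the direction midway between adjacent vertices of the two tetrahedra is reversed by a two-fold rotation. There $O=0$ and the quarter-period shift must disappear, again as observed.

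The rule also explains the cubes and octahedra of Ref.~\citen{asi}, whose snapshots were taken at the extrema of $g(r)$. At these distances Eq.~(\ref{four}) leaves only $E$. In a non-chiral network of regular tetrahedra, $E$ is invariant under the full tetrahedral group and under inversion, and these generate the symmetry group of the cube. At shorter distances the term $6/qr$ in $\Delta_{3m}$ lets the tetrahedral pattern show through. A crossover from tetrahedral to cubic snapshots thus needs no change in packing: the tetrahedral shells have moved to the distances at which $g(r)=1$.

To see which harmonic dominates we need a model for the source. The simplest one adds the pair correlations of the central particle and of its neighbors at $d\,\e_j$, with $|\e_j|=1$. It gives
\begin{equation}
F(\n)=1+w\sum_je^{-ikd\,\n\cdot\e_j},\qquad
S_l\propto|j_l(kd)|\Big[\sum_{i,j}P_l(\e_i\cdot\e_j)\Big]^{1/2}\quad(l\geq1).
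\label{super}
\end{equation}
Here $w$ is the ratio of the amplitudes $A$ of the neighbors and of the center, $P_l$ is a Legendre polynomial, and $S_l^2=(2l+1)^{-1}\sum_m|B_{lm}|^2$ sets the size of the angular power spectrum. For a real liquid this superposition is an approximation. We use $q\approx7.25$ and $d\approx1.07$ for the BLJM~\cite{ka}, and $q\approx2.8$~\AA$^{-1}$ and $d\approx1.6$~\AA\ for silica~\cite{horbach}. Table~\ref{tab} shows that it then selects $l=6$ and $l=3$ without any adjustable parameter. The reason is that $j_6$ has its maximum at 7.85 and $j_3$ at 4.51. For the same reason, the Bessel function contributes almost nothing to the correction (\ref{arg}) for these two harmonics.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccccc}
\hline
$l$&1&2&3&4&5&6&7&8\\
\hline
Triangle, $qd=7.75$&0.02&0.67&0.36&0.24&0.85&1&0.71&0.37\\
Tetrahedron, $qd=4.5$&0&0&1&0.45&0&0.11&0.03&0.00\\
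\hline
\end{tabular}
\caption{{\bf Relative amplitudes $S_l$.} Values of Eq.~(\ref{super}) for $\kappa\to0$, for two neighbors at $60\dg$ and for four tetrahedral neighbors.}
\label{tab}
\end{table}

The model also gives the sequence of the shells. For the tetrahedron, the $l=4$ part of $F$ is $9wj_4(kd)\sum_jP_4(\n\cdot\e_j)$. The sum equals $28/27$ at the vertices of the cube and $-14/9$ at those of the octahedron. In silicon $w=1$, and the first diffraction peak gives $qd\approx4.7$, where $j_4>0$. The cubes hence lie at the maxima of $g(r)$. In silica $w<0$, provided that Si and O oscillate in anti-phase as they do at the main peak of the partial structure factors~\cite{horbach}. The octahedra then lie at the maxima. Both assignments agree with Ref.~\citen{asi}.

A large $l=6$ component is not yet an icosahedron. To obtain the polyhedron itself we turn to a system for which no approximation is needed. Let $g(r)\geq0$ be bounded, vanish inside a hard core, and approach 1 exponentially. At sufficiently small density $\rho$ there exists a point process whose $N$-particle densities are $\rho^N\prod_{i<j}g(r_{ij})$ for all $N$ (Theorem 3.1 of Ref.~\citen{kls} and the remark on hard cores that follows it, extending Ref.~\citen{as}). Kirkwood's superposition formula~\cite{kirkwood} is exact for this process, which thus contains no structural information beyond $g(r)$. Its low density does not spoil the comparison with a liquid, since deleting particles of the liquid at random changes neither $g$ nor $u$. We assume that $g$ obeys Eq.~(\ref{pole}), with the same bound for two derivatives of the remainder. In the S.I.\ we prove the following.

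{\it Let the frame be an equilateral triangle of side $d$, with $1<d/\lambda\leq5/4$ and $\kappa/q\leq0.3$. On every sufficiently distant shell at a minimum of $g(r)$, the density has exactly twelve local maxima. On every sufficiently distant shell at a maximum of $g(r)$, it has exactly twelve local minima, with the same limiting directions. If $d/\lambda\geq1.12$, these directions lie within $5.2\dg$ of the twelve vertices of a regular icosahedron.}

The BLJM has $d/\lambda\approx1.23$, and the condition on $\kappa$ requires only $\xi\gtrsim0.53\lambda$. We thus recover icosahedral spots at the minima of $g(r)$ and, at the maxima, a cage with holes at the face centers of a dodecahedron. The spots are not equally high. For weak damping, eight of them exceed the bulk density, while the four in the plane of the triangle are weaker.

The mechanism is simplest for $qd=\pi\sqrt5\approx7.02$. On a shell at a minimum of $g(r)$, a neighbor in the direction $\e_j$ then produces bright fringes at $\n\cdot\e_j=\pm1/\sqrt5$ and local maxima at $\n=\pm\e_j$. But $\pm1/\sqrt5$ and $\pm1$ are the only scalar products between vertices of a regular icosahedron. Consequently {\it any fragment of an icosahedral neighbor shell that contains two non-collinear bonds produces maxima at all twelve vertices of the complete icosahedron.} With just two neighbors, a fraction $55/83$ of the $l=6$ power is already icosahedral (S.I.). Three touching particles form an angle of $60\dg$, close to the icosahedral $63.4\dg$, and hence are nearly such a fragment.

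Could a real liquid, with its additional many-body correlations, make the symmetry exact? The answer is no, and it requires neither (A), (B), nor equilibrium. Consider frames made of three mutual neighbors of one species, and keep those in which the bond between \#1 and \#2 has length $d$. Every triangle is also counted with these two labels exchanged. Therefore
\begin{equation}
u(x,y,z)=u(x,-y,d-z).
\label{exchange}
\end{equation}
Let $M(r)$ be the supremum of $|u|$ at distances $\geq r$. Let $D(r)$ be the supremum of $|u(Q\vec r\,')-u(\vec r\,')|$ over the same region and over the rotations $Q$ of an icosahedron centered on \#1. Its orientation is arbitrary and may vary from shell to shell. We prove in the S.I.\ that
\begin{equation}
D(r)\geq M(r)-M\big(r+\sqrt{3/5}\,d\big).
\label{nogo}
\end{equation}
{\it A decaying density field that is icosahedral beyond some distance therefore vanishes there. If $M(r)=e^{-r/\xi+o(r)}$, then $\limsup_{r\to\infty}D/M\geq1-e^{-\sqrt{3/5}\,d/\xi}$.} For $\xi=2d$ this is 32\%. Silica escapes the argument because \#1 and \#2 belong to different species.

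In the far field we can identify a part of what breaks the symmetry. Let $R={\rm diag}(1,-1,-1)$ and $\chi=kd\,n_z$. Equations~(\ref{far}) and (\ref{exchange}) give $F(R\n)=e^{i\chi}F(\n)$, and thus $F(-R\n)=e^{-i\chi}F(-\n)$. If $F$ were even, the difference of these two equations would force $F=0$. Their sum yields
\begin{equation}
iO(\n)\sin\chi=E(R\n)-E(\n)\cos\chi .
\label{odd}
\end{equation}
Hence odd shells must lie between the icosahedral and dodecahedral ones, and their pattern is completely determined by the even part. The simplest test is along the bond axis. By Eq.~(\ref{exchange}) the profiles in the directions $+z$ and $-z$ are displaced by exactly $d$. For the BLJM this is a phase difference of about $85\dg$, however large $\xi$ becomes, whereas a pattern with the full icosahedral symmetry would have none.

Two limitations should be noted. First, the published data are averaged over the shapes of the triangles. Equations~(\ref{far})--(\ref{four}) apply to such averages, but the twelve-spot theorem is for an equilateral frame and Eqs.~(\ref{exchange})--(\ref{odd}) are for a fixed bond length. Second, the leading term in Eq.~(\ref{far}) does not reproduce the unequal heights of the normalized power spectrum on icosahedral and dodecahedral shells~\cite{zk}, nor the reported differences between fitted decay lengths~\cite{zk,mishra}. If (A) and (B) hold, these features come from subleading terms. Their persistence at large $r$ would signal a failure of these assumptions.

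In conclusion, the alternation of the shells and their position relative to $g(r)$ follow from the propagation of one damped density wave. Their geometry can be produced by interference between the particles of the frame, so an icosahedral pattern does not by itself demonstrate icosahedral packing. The many-body information lies in the deviation of the measured $F(\n)$ from Eq.~(\ref{super}). This deviation, and the odd shells predicted by Eq.~(\ref{odd}), can be extracted from existing simulation and microscopy data.

\section*{Methods}

{\bf Assumptions.}
Assumption (A) is the generic form of oscillatory decay for short-ranged forces~\cite{evans}, and we take $A_0\neq0$. For (B), regard the frame as an external potential. Beyond the range of its forces, the equilibrium condition of density functional theory~\cite{hansen} is $\ln(1+u_\alpha)=\sum_\beta\rho_\beta c_{\alpha\beta}*u_\beta$ plus terms of second order in $u$. The source is therefore of second order and is expected to decay faster than $u$. For silica this presupposes truncated or screened Coulomb forces. For glasses we take (A) and (B) as hypotheses, with $c$ defined by the Ornstein-Zernike equation.\\

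\noindent
{\bf Far field.}
In matrix form the Ornstein-Zernike equation is $(1+h\rho)*(1-c\rho)=1$. Applied to Eq.~(\ref{source}) it gives $u_\alpha=s_\alpha+\sum_\beta\rho_\beta h_{\alpha\beta}*s_\beta$. Fix $\kappa''$ between $\kappa$ and $\kappa'$. Both $s_\alpha$ and the convolution of $s_\beta$ with the remainder in Eq.~(\ref{pole}) are $O(e^{-\kappa''r})$. With $\sigma=\sum_\beta\rho_\beta(A_\beta/A_0)s_\beta$ we get
\begin{equation}
u_\alpha(\vec r)=\re\Big[A_\alpha A_0\int d^3r'\,\sigma(\vec r\,')\frac{e^{ik|\vec r-\vec r\,'|}}{|\vec r-\vec r\,'|}\Big]+O(e^{-\kappa''r}).
\label{conv}
\end{equation}
For $r'<\sqrt r$ the kernel equals $r^{-1}e^{ikr}e^{-ik\n\cdot\vec r\,'}[1+O((1+r'^2)/r)]$. Because $\kappa'>\kappa$, the region $r'>\sqrt r$ contributes $e^{-\kappa r}$ times a factor that decays faster than any power. This gives Eq.~(\ref{far}) with $F(\n)=\int d^3r'\sigma(\vec r\,')e^{-ik\n\cdot\vec r\,'}$, and the expansion of the plane wave gives Eq.~(\ref{B}).\\

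\noindent
{\bf Phase of the harmonics.}
For $r'<r$ the kernel in Eq.~(\ref{conv}) equals $4\pi ik\sum_{lm}j_l(kr')H_l(kr)Y_{lm}(\n')Y_{lm}(\n)$, where $H_l$ is the outgoing spherical Hankel function. For $r'>r$ the two radii are exchanged, and at fixed $l$ this region contributes $O(e^{-\kappa''r})$ with either form. The coefficient of $Y_{lm}$ in $u_\alpha$ is thus
\begin{equation}
u_{\alpha,lm}(r)=\re\big[A_\alpha A_0B_{lm}\,ikH_l(kr)\big]+O(e^{-\kappa''r}),
\end{equation}
where
\begin{equation}
ikH_l(kr)=(-i)^l\,\frac{e^{ikr}}{r}\sum_{p=0}^{l}\frac{(l+p)!}{p!\,(l-p)!}\Big(\frac{i}{2kr}\Big)^p .
\end{equation}
This contains all corrections in powers of $1/r$. The terms $p=0,1$ give Eq.~(\ref{phase}).

For one species, Eq.~(\ref{B}) at fixed source is an analytic function of $k$ for $|{\rm Im}\,k|<\kappa'$ and is real on the real axis. If it has no zero within a distance $\kappa$ of $q$, the Taylor series of its logarithm gives Eq.~(\ref{arg}), since only odd powers of $i\kappa$ contribute to the imaginary part. For a mixture, the residue of the Ornstein-Zernike equation shows that $(A_\beta)$ is an eigenvector of the Fourier transformed matrix $\hat c_{\alpha\beta}(k)\rho_\beta$. On the real axis this matrix is real and similar to a symmetric one, so it has real eigenvectors. We assume that the eigenvalue stays simple, and the component $A_0$ nonzero, within a distance $\kappa$ of $q$. The ratios $A_\beta/A_0$ are then also continuations of real analytic functions, and the same argument applies.\\

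\noindent
{\bf Superposition.}
Inserting $|r\n-d\e_j|=r-d\,\n\cdot\e_j+O(1/r)$ into a sum of pair correlations gives $F$ in Eq.~(\ref{super}). For $l\geq1$ it follows that $B_{lm}=4\pi wj_l(kd)\sum_jY_{lm}(\e_j)$, and the addition theorem gives $S_l$.

\newpage
\centerline{\LARGE Supplemental Information}
\vspace{8mm}

\noindent
{\bf Limiting pattern of the solvable system}\\
With particles \#2 and \#3 at $d\e_2$ and $d\e_3$, we have exactly
\[
1+u(\vec r)=g(r)\,g(|\vec r-d\e_2|)\,g(|\vec r-d\e_3|).
\]
Set $\omega=qd$, $\gamma=\kappa/q$, and $\mu_j=\n\cdot\e_j$. Let $r\to\infty$ through the minima of $g$. By Eq.~(\ref{pole}), $h(r+t)/|h(r)|$ tends to $-e^{-\kappa t}(\cos qt+\gamma\sin qt)$ on bounded intervals, together with two derivatives. Products of two or more factors $h$ are negligible. Hence $u(r\n)/|h(r)|$ converges, with two derivatives on the sphere, to
\begin{equation}
\Phi(\n)=-1+\psi(\mu_2)+\psi(\mu_3),\qquad
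\psi(\mu)=-e^{\gamma\omega\mu}(\cos\omega\mu-\gamma\sin\omega\mu).
\end{equation}
Through the maxima of $g$ the limit is $-\Phi$. We have
\[
\psi'(\mu)=\omega(1+\gamma^2)f(\mu),\qquad f(\mu)=e^{\gamma\omega\mu}\sin\omega\mu ,
\]
and below we omit the positive factor $\omega(1+\gamma^2)$ from all derivatives.

We will show that $\Phi$ has twelve non-degenerate maxima, and that its Hessian has a positive eigenvalue at every other critical point. This suffices. Each non-degenerate maximum persists, and remains locally unique, on distant shells. Conversely, local maxima of distant shells can accumulate only at critical points of $\Phi$ that have no positive eigenvalue.\\

\noindent
{\bf Counting the maxima}\\
We have $2\pi<\omega\leq5\pi/2$. Put $a=\pi/\omega$, so that $2/5\leq a<1/2$.

{\it Outside the plane of the triangle.} On each of the two open hemispheres, $(\mu_2,\mu_3)$ are smooth coordinates that fill the ellipse $\mu_2^2-\mu_2\mu_3+\mu_3^2<3/4$. At a critical point $\sin\omega\mu_2=\sin\omega\mu_3=0$. The Hessian is diagonal, and its entries have the signs of $\cos\omega\mu_j=\pm1$. Since $3a>1$, both are negative precisely when $\mu_2=\pm a$ and $\mu_3=\pm a$. These four points lie in the ellipse because $3a^2<3/4$. This gives eight maxima.

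{\it In the plane.} Write $\mu_2=\cos t$ and $\mu_3=\cos(60\dg-t)$. The function $\Phi$ is unchanged by $t\to60\dg-t$, and by $t\to t+180\dg$ combined with $\gamma\to-\gamma$. It is thus enough to treat the quarter circle $-60\dg\leq t\leq30\dg$ for $|\gamma|\leq0.3$.

By mirror symmetry the normal derivative vanishes and the Hessian is diagonal. The tangential derivative is $-f(\mu_2)\sin t+f(\mu_3)\sin(60\dg-t)$. At a critical point there is therefore a number $\nu$ with
\begin{equation}
f(\mu_2)=\nu\sin(60\dg-t),\qquad f(\mu_3)=\nu\sin t .
\label{crit}
\end{equation}
The second derivative normal to the plane is $-\mu_2f(\mu_2)-\mu_3f(\mu_3)=-\nu\sin60\dg$. It is positive if $\nu<0$, so only $\nu\geq0$ remains. Since $\pi<\omega\mu_2\leq5\pi/2$, the first of Eqs.~(\ref{crit}) then requires
\[
|t|\leq t_*=\arccos2a\leq\arccos(4/5)\approx36.87\dg .
\]
The sign condition in the second equation leaves three cases:
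\begin{itemize}
\item[(i)] $60\dg-t_*\leq t\leq30\dg$;
\item[(ii)] $-t_*\leq t\leq-30\dg$;
\item[(iii)] $-t_1\leq t<0$, where $t_1=\arccos a-60\dg<6.43\dg$.
\end{itemize}
The tangential second derivative is $K(t)+K(60\dg-t)$, with the even function
\[
K(\theta)=e^{\gamma\zeta}L(\theta),\qquad
L(\theta)=\omega\sin^2\theta\,(\cos\zeta+\gamma\sin\zeta)-\cos\theta\sin\zeta,\qquad \zeta=\omega\cos\theta .
\]

Cases (i) and (ii) occur only if $t_*\geq30\dg$, which implies $\omega>7.25$. We then have the following bounds.
\begin{itemize}
\item For $30\dg\leq\theta\leq t_*$, we have $0\leq\zeta-2\pi<0.519$ and\\ $L>7.25\cdot0.25\cdot0.719-0.867\cdot0.497>0.87$.
\item For $60\dg-t_*\leq\theta\leq30\dg$, we have $0\leq\zeta-2\pi<0.94$ and\\ $L>7.25\cdot0.154\cdot0.34-0.92\cdot0.81>-0.37$.
\item For $90\dg\leq\theta\leq60\dg+t_*$, we have $|\zeta|<0.94$ and\\ $L>7.25\cdot0.98\cdot0.34-0.12\cdot0.81>2$.
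\end{itemize}
In case (ii) both terms $K$ are positive. In case (i) the two exponential factors differ by a ratio of at most $e^{0.3\cdot0.94}<1.33$, and $0.87-1.33\cdot0.37>0$. In both cases the Hessian has a positive eigenvalue.

In case (iii) we have $\cos t_1>a/2+3/4>2a$, and so $f(\mu_2)>0$ on the whole interval. The tangential derivative is positive at $t=-t_1$, where $f(\mu_3)=0$. It is negative at $t=0$, since $f(1/2)<0$. For $\theta=t$ we have $2\pi<\zeta\leq5\pi/2$, and thus $L<7.86\cdot0.0126\cdot1.05<0.11$. For $\theta=60\dg-t$ we have $\pi\leq\zeta\leq5\pi/4$, and thus $L<-2\pi\cdot0.75\cdot0.49+0.36<-1.9$. The ratio of the exponential factors is at most $e^{0.3\cdot3\pi/2}<4.2$, and $4.2\cdot0.11<1.9$. Hence $\Phi$ is strictly concave on this interval and has exactly one critical point in it. There $\nu>0$, so it is a non-degenerate maximum. The four quarter circles give four such maxima, which makes twelve in total.\\

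\noindent
{\bf Distance from a regular icosahedron}\\
Choose axes along $\e_2+\e_3$, the normal of the triangle, and $\e_2-\e_3$. The twelve maxima are
\[
(\pm\sin b_1,\pm\cos b_1,0),\qquad(0,\pm\sin b_2,\pm\cos b_2),\qquad(\pm\cos b_3,0,\pm\sin b_3),
\]
with $\sin b_1=\lambda/(\sqrt3\,d)$, $\cos b_2=\lambda/d$, and $30\dg<b_3<30\dg+t_1$. (For $\gamma\neq0$, $b_3$ depends on the sign of the first coordinate.) A regular icosahedron has this form with all three angles equal to $\arctan[(\sqrt5-1)/2]\approx31.72\dg$. For $1.12\leq d/\lambda\leq1.25$ we have $27.5\dg<b_1<31.1\dg$, $26.7\dg<b_2<36.9\dg$, and $b_3<36.5\dg$. Every deviation is thus smaller than $5.2\dg$.\\

\noindent
{\bf Fragments of an icosahedron}\\
Let $\omega=\pi\sqrt5$ and let the $\e_j$ be vertices of a regular icosahedron, two of which are not collinear. For any $\gamma$ the limiting pattern is $-1+\sum_j\psi(\n\cdot\e_j)$. Let $\n$ be any of the twelve vertices. If $\n\cdot\e_j=\pm1/\sqrt5$, then $\psi'=0$ and $\psi''<0$. The $j$th term is stationary, and its Hessian is negative semi-definite of rank one, directed along the tangential projection of $\e_j$. If $\mu=\n\cdot\e_j=\pm1$, the term is again stationary. Its Hessian is $-\mu\psi'(\mu)$ times the identity, which is negative since $\sin\omega>0$. No three axes of an icosahedron are coplanar, so the sum of the Hessians is negative definite in every case.

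For two neighbors, the $l=6$ component is proportional to $Z_2+Z_3$, where $Z_j\propto P_6(\n\cdot\e_j)$ has unit norm. The scalar product of these two functions is $P_6(1/\sqrt5)=41/125$. Both have the same icosahedral projection, namely the average over the six axes, whose squared norm is $(1+5\cdot41/125)/6=11/25$. The icosahedral fraction of the power is therefore $(4\cdot11/25)/(2+82/125)=55/83$.\\

\noindent
{\bf Bound on icosahedral symmetry}\\
Exchanging \#1 and \#2 moves the origin to $(0,0,d)$, keeps the $x$-direction, and reverses the $y$- and $z$-directions. This proves Eq.~(\ref{exchange}), which we write as $u(J\vec r)=u(\vec r)$.

Let $\tau_0=\sqrt{3/5}$. We first show that for every $\n$ there is an icosahedral rotation $Q$ with $\tau=-(Q\n)_z\geq\tau_0$. This is a case of the covering bound for spherical designs~\cite{fazekas}, and the proof is short. The group has no invariant harmonics with $1\leq l\leq5$. The averages over $Q$ of $\tau,\dots,\tau^5$ thus equal the spherical averages $0,1/3,0,1/5,0$. It follows that $(\tau-\tau_0)\tau^2(\tau+\tau_0)^2$ has average $\tau_0(1/5-\tau_0^2/3)=0$. If all $\tau$ were smaller than $\tau_0$, every term would have to vanish, so that $\tau\in\{0,-\tau_0\}$. This is incompatible with a mean of 0 and a mean square of $1/3$.

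Now let $r'\geq r$ and choose this $Q$ for the direction of $\vec r\,'$. Then
\[
|JQ\vec r\,'|^2=r'^2+2\tau r'd+d^2\geq(r+\tau_0d)^2 ,
\]
and hence
\[
|u(\vec r\,')|\leq D(r)+|u(Q\vec r\,')|=D(r)+|u(JQ\vec r\,')|\leq D(r)+M(r+\tau_0d).
\]
This proves Eq.~(\ref{nogo}). If $D(r)=0$, iteration gives $M(r)\leq M(r+N\tau_0d)$ for all $N$, so $M(r)=0$ for a decaying field. If $D\leq\epsilon M$ at all large distances, with $\epsilon<1$, iteration gives $M(r+N\tau_0d)\geq(1-\epsilon)^NM(r)$. For $M=e^{-r/\xi+o(r)}$ this requires $\epsilon\geq1-e^{-\tau_0d/\xi}$.

For data averaged over the bond length, one can define $J$ with the mean length. The same proof then gives Eq.~(\ref{nogo}) with the supremum of $|u(J\vec r\,')-u(\vec r\,')|$ over $r'\geq r$ added to the left-hand side.

\end{document}
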